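# A Short Correctness Proof for Parallel Dependency Tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel Dependency Tuples, due to Baudon, Fuhs and Gonnord, reduce the complexity analysis of parallel-innermost term rewriting to counting the nodes of chain trees. Their correctness theorem says that this count bounds the derivation height, and that it is exact if the parallel rewrite relation is confluent. We give a simpler proof of both statements. From the chain trees we read off a ranking function on terms. One induction on terms shows that every parallel step lowers it by at least 1 and that, under confluence, some step lowers it by exactly 1. Non-terminating computations need no separate construction.

## 1. Introduction

Parallel-innermost rewriting [1, 2] models call-by-value evaluation on a machine with arbitrarily many processors. Baudon, Fuhs and Gonnord [3, 4] showed how to analyse its complexity with the Dependency Tuple framework, which Noschinski, Emmes and Giesl [5] had designed for sequential evaluation. The method rests on one theorem: the chain trees built from *Parallel Dependency Tuples* bound the length of parallel computations, and they do so exactly in the confluent case.

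The proof in [4] reasons about whole rewrite sequences. It first selects a worst-case evaluation of the arguments of each term, called a maximal parallel argument normal form. An induction on term size then decomposes derivation heights along nested subterms. Finally, chain trees are constructed in two ways: from minimal non-terminating subterms if the derivation height is infinite, and by an induction on the derivation height if it is finite.

In this paper, we prove the same theorem by comparing a term with its immediate successors. This has the following advantages:

- Worst-case argument normal forms, the decomposition of derivation heights and the construction for infinite derivations all disappear. The definition of chain trees is unfolded only once, at the root.
- The upper bound and its exactness come from the same one-line inequality.
- The only other ingredient is a short commutation argument. It links the sequential steps inside chain trees to confluence of the parallel relation, a point that the proof in [4] leaves implicit.

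## 2. Illustrating example

We explain the idea on the running example of [4], which computes the size of a tree:

$$
\begin{array}{ll}
\mathsf{plus}(\mathsf{Zero},y)\to y & \mathsf{size}(\mathsf{Nil})\to\mathsf{Zero}\\
\mathsf{plus}(\mathsf S(x),y)\to\mathsf S(\mathsf{plus}(x,y))\qquad & \mathsf{size}(\mathsf{Tree}(v,l,r))\to\mathsf S(\mathsf{plus}(\mathsf{size}(l),\mathsf{size}(r)))
\end{array}
$$

Give each function call a *cost*: the size of the largest chain tree that it can start once its arguments are evaluated. Nested calls run one after the other, while calls in different arguments run side by side. So we add up the costs along each path from the root to a leaf, and we call the largest total the *weight* of the term.

Here is a parallel computation with $a=\mathsf{Tree}(\mathsf{Zero},\mathsf{Nil},\mathsf{Nil})$. Costs are shown as superscripts and weights on the right.

$$
\begin{array}{cll}
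&\mathsf{size}^{5}(\mathsf{Tree}(\mathsf{Zero},\mathsf{Nil},a)) & 5\\
\Rightarrow&\mathsf S(\mathsf{plus}^{1}(\mathsf{size}^{1}(\mathsf{Nil}),\mathsf{size}^{3}(a))) & 4\\
\Rightarrow&\mathsf S(\mathsf{plus}^{1}(\mathsf{Zero},\mathsf S(\mathsf{plus}^{1}(\mathsf{size}^{1}(\mathsf{Nil}),\mathsf{size}^{1}(\mathsf{Nil})))))\qquad & 3\\
\Rightarrow&\mathsf S(\mathsf{plus}^{1}(\mathsf{Zero},\mathsf S(\mathsf{plus}^{1}(\mathsf{Zero},\mathsf{Zero})))) & 2\\
\Rightarrow&\mathsf S(\mathsf{plus}^{1}(\mathsf{Zero},\mathsf S(\mathsf{Zero}))) & 1\\
\Rightarrow&\mathsf S(\mathsf S(\mathsf{Zero})) & 0
\end{array}
$$

The weight starts at the size of the largest chain tree and counts down to 0. A step at the root lowers it because that step uses up the root of a chain tree. A step below the root lowers it because *all* unfinished arguments advance together.

Section 3 gives the definitions, and Section 4 turns these two observations into a proof. Section 5 discusses related work and concludes.

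*Limitations.* The theorem is that of [3, 4], and only the proof is new. The weight is a proof device, not a new technique for automated analysis.

## 3. Term rewriting and Parallel Dependency Tuples

We use standard notation for terms, positions and substitutions [6]. The definitions in this section are taken from [4, 5].

Fix a *term rewrite system (TRS)* $\mathcal R$, that is, a finite set of rules $\ell\to r$ where $\ell$ is not a variable and contains all variables of $r$. The root symbols of left-hand sides are *defined*, and all other symbols are *constructors*. The set of positions of defined symbols in a term $t$ is $\mathcal Pos_d(t)$. We write $\tau>\pi$ if the position $\pi$ is a proper prefix of $\tau$.

A *redex* is an instance of a left-hand side, and a *normal form* is a term that contains no redex. A redex is *innermost* if its proper subterms are normal forms. Between terms, $s\to s'$ always denotes the contraction of one **innermost** redex. If $s\to^*s'$, we call $s'$ a *reduct* of $s$.

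**Definition 3.1 (Parallel-Innermost Rewriting [2, 4]).** We write $s\Rightarrow s'$ if $s$ has at least one innermost redex and $s'$ results from contracting all of them simultaneously.¹ In recursive form:

- **(P1)** If all proper subterms of $s$ are normal forms, then $s\Rightarrow s'$ iff $s=\ell\sigma$ and $s'=r\sigma$ for a rule $\ell\to r$ and a substitution $\sigma$.
- **(P2)** If $s=f(s_1,\dots,s_n)$ and the set $I=\{i\mid s_i\text{ is not a normal form}\}$ is non-empty, then $s\Rightarrow s'$ iff $s'=f(s'_1,\dots,s'_n)$ with $s_i\Rightarrow s'_i$ for $i\in I$ and $s_i'=s_i$ for $i\notin I$.

The *derivation height* of $s$ is $\mathrm{dh}(s,\Rightarrow)=\sup\{e\mid s\Rightarrow^e s'\text{ for some }s'\}$.

Thus ${\Rightarrow}\subseteq{\to^+}$, and both relations have the same normal forms. The relation $\Rightarrow$ is *confluent* if any two terms reachable from a common term by $\Rightarrow^*$ can be rewritten by $\Rightarrow^*$ to a common term. All quantities lie in $\mathbb N\cup\{\omega\}$, where any sum involving $\omega$ is $\omega$ and $\sup\emptyset=\max\emptyset=0$.

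¹ The formal wording in [4] expresses "at least one" by requiring $s\to^+s'$. As in the explanation and examples given there, a step never leaves an innermost redex uncontracted.

For each defined symbol $f$, let $f^\sharp$ be a fresh *sharp* symbol. The term $s^\sharp$ is $s$ with its root $f$ replaced by $f^\sharp$ if that root is defined, and $s^\sharp=s$ otherwise. In either case, no rule of $\mathcal R$ applies at the root of $s^\sharp$ or of its reducts.

**Definition 3.2 (Parallel Dependency Tuples [4]).** A *structural dependency chain* for a term $r$ is a possibly empty sequence $\langle\pi_1,\dots,\pi_k\rangle$ of positions in $\mathcal Pos_d(r)$ with $\pi_1>\dots>\pi_k$. The set $\mathit{MSDC}(r)$ consists of those chains that are maximal under inclusion. The *Parallel Dependency Tuples (PDTs)* of $\mathcal R$ are the rules

$$
\ell^\sharp\to\mathsf{Com}_k\big((r|_{\pi_1})^\sharp,\dots,(r|_{\pi_k})^\sharp\big)
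$$

for $\ell\to r\in\mathcal R$ and $\langle\pi_1,\dots,\pi_k\rangle\in\mathit{MSDC}(r)$, where the $\mathsf{Com}_k$ are fresh symbols.

**Definition 3.3 (Chain Tree, $\mathit{Cplx}$ [5]).** A *chain tree* is a possibly infinite tree whose nodes are labelled with pairs $(\ell^\sharp\to\mathsf{Com}_k(v_1,\dots,v_k)\mid\sigma)$ of a PDT and a substitution. We say that such a node *stands for* $\ell^\sharp\sigma$. Every node must satisfy two conditions:

- the term $\ell^\sharp\sigma$ is a normal form of $\mathcal R$;
- its children can be given pairwise different indices $i\in\{1,\dots,k\}$ such that the child with index $i$ stands for a reduct of $v_i\sigma$.

A chain tree is *for* the term that its root stands for. We write $\mathit{Cplx}(q)$ for the supremum of the numbers of nodes of the chain trees for $q$. It is 0 if there is no such tree.

In the notation of [4], this is $\mathit{Cplx}_{\langle \mathit{PDT}(\mathcal R),\mathit{PDT}(\mathcal R),\mathcal R\rangle}(q)$.

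## 4. Bounding parallel derivation height by weights

Our goal is the main correctness theorem of [4].

**Theorem 4.1 (Correctness of PDTs [3, 4]).** *Let $t=f(t_1,\dots,t_n)$, where all $t_i$ are normal forms. Then $\mathrm{dh}(t,\Rightarrow)\le\mathit{Cplx}(t^\sharp)$. If $\Rightarrow$ is confluent, then $\mathrm{dh}(t,\Rightarrow)=\mathit{Cplx}(t^\sharp)$.*

For the proof, we make the two notions from Section 2 precise.

**Definition 4.2 (Cost, Weight).** The *cost* of a term $s$ is

$$
c(s)=\sup\{\mathit{Cplx}(q)\mid s^\sharp\to^*q\}.
$$

Its *weight* is $W(s)=0$ if $s$ is a variable, and

$$
W(s)=c(s)+\max_{1\le i\le n}W(s_i)\qquad\text{if } s=f(s_1,\dots,s_n).
$$

So $W(s)$ is the largest total cost of the subterms along a path from the root of $s$ to a leaf.

If the root of $s$ is not a defined symbol, then $c(s)=0$, since no reduct of $s^\sharp$ has a sharp root. A normal form $s$ also has cost 0: the only reduct of $s^\sharp$ is $s^\sharp$, and a chain tree for it would make $s$ a redex. Hence normal forms have weight 0.

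The first lemma reads the definition of chain trees in terms of weights.

**Lemma 4.3 (Root Steps).** *If all proper subterms of $s$ are normal forms, then*

$$
W(s)=\mathit{Cplx}(s^\sharp)=\max\{1+W(s')\mid s\Rightarrow s'\}.
$$

**Proof.** The arguments of $s$ have weight 0 and $s^\sharp$ is a normal form, so $W(s)=c(s)=\mathit{Cplx}(s^\sharp)$.

The root of a chain tree for $s^\sharp$ is given by a rule $\ell\to r$ with $\ell\sigma=s$ and a chain in $\mathit{MSDC}(r)$. For each position $\pi_i$ of the chain, we may independently attach either nothing or a chain tree for a reduct of $(r\sigma|_{\pi_i})^\sharp$. By the definition of $c$,

$$
\mathit{Cplx}(s^\sharp)=\max_{\substack{\ell\to r\in\mathcal R\\ \ell\sigma=s}}\ \ \max_{\langle\pi_1,\dots,\pi_k\rangle\in\mathit{MSDC}(r)}\Big(1+\sum_{i=1}^k c(r\sigma|_{\pi_i})\Big).
$$

As $\sigma$ maps the variables of $r$ to normal forms, only positions in $\mathcal Pos_d(r)$ can carry a non-zero cost in $r\sigma$. Each chain lies on a path of $r\sigma$. Conversely, the positions from $\mathcal Pos_d(r)$ on any path extend to a maximal chain. So the inner maximum is $1+W(r\sigma)$, and (P1) gives the claim. ∎

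Chain trees evaluate arguments with $\to$, whereas the hypothesis for equality concerns $\Rightarrow$. The next lemma connects the two. It is not needed for the upper bound.

**Lemma 4.4 (Reaching Normal Forms in Parallel).** *If $s\to^*u$ and $u$ is a normal form, then $s\Rightarrow^*u$.*

**Proof.** We use induction on the length $m$ of the sequence. The case $m=0$ is trivial. Otherwise $s$ has $k\ge1$ innermost redexes. Until such a redex is contracted, no innermost step is possible above or below it. As $u$ is a normal form, it is contracted at some point, and all earlier steps are at positions parallel to it. Steps at parallel positions commute, so we can move these $k$ contractions to the front. This gives $s\Rightarrow s'\to^{m-k}u$, and the induction hypothesis applies to $s'$. ∎

We now show that $W$ is a ranking function for $\Rightarrow$.

**Lemma 4.5 (Descent).** *Let $s$ be a term that is not a normal form.*

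*(a) Every step $s\Rightarrow s'$ satisfies $W(s)\ge1+W(s')$.*

*(b) If $\Rightarrow$ is confluent, some step $s\Rightarrow s'$ satisfies $W(s)=1+W(s')$.*

**Proof.** We use induction on $s$. If all proper subterms of $s$ are normal forms, Lemma 4.3 gives both claims. Otherwise, consider a step $s=f(s_1,\dots,s_n)\Rightarrow f(s'_1,\dots,s'_n)=s'$ with $I\neq\emptyset$ as in (P2). The arguments outside $I$ have weight 0 in both terms, so

$$
W(s)\;=\;c(s)+\max_{i\in I}W(s_i)\;\ge\;c(s')+\max_{i\in I}\big(1+W(s'_i)\big)\;=\;1+W(s').\tag{$*$}
$$

Here $W(s_i)\ge1+W(s_i')$ is the induction hypothesis, and $c(s)\ge c(s')$ holds because $s^\sharp\to^*(s')^\sharp$. This proves (a).

For (b), use the induction hypothesis to choose each $s'_i$, $i\in I$, with $W(s_i)=1+W(s'_i)$. Then $(*)$ is an equality provided that $c(s)\le c(s')$. So let $q$ be a reduct of $s^\sharp$ that has a chain tree. Then $q$ is a normal form, and its arguments are normal forms $u_i$ with $s_i\to^*u_i$. Lemma 4.4 gives $s_i\Rightarrow^*u_i$, and confluence gives $s'_i\Rightarrow^*u_i$. Hence $q$ is also a reduct of $(s')^\sharp$, as required. ∎

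**Proof of Theorem 4.1.** By Lemma 4.3, $W(t)=\mathit{Cplx}(t^\sharp)$. If $t\Rightarrow^e t'$, then $W(t)\ge e+W(t')\ge e$ by Lemma 4.5(a). Thus $\mathrm{dh}(t,\Rightarrow)\le W(t)$.

If $\Rightarrow$ is confluent, start from $t$ and keep taking the steps given by Lemma 4.5(b). If this never stops, then $\mathrm{dh}(t,\Rightarrow)=\omega\ge W(t)$. If it stops after $e$ steps, it has reached a normal form, which has weight 0. Then $W(t)=e\le\mathrm{dh}(t,\Rightarrow)$. ∎

**Remark 4.6.** A footnote in [4] observes that confluence can be weakened to the assumption that no term has two different normal forms under $\Rightarrow$. Our proof covers this version too. Confluence was used only to obtain $s_i'\Rightarrow^*u_i$ in Lemma 4.5(b). If $W(s')=\omega$, then $(*)$ is an equality anyway. Otherwise each $s'_i$ has finite weight. By part (a), it reaches some normal form under $\Rightarrow$, and by uniqueness this is $u_i$.

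**Example 4.7.** Without such an assumption, $(*)$ can be strict for every step. Consider the TRS

$$
\{\mathsf h\to\mathsf g(\mathsf a),\quad \mathsf a\to\mathsf b,\quad \mathsf a\to\mathsf d,\quad \mathsf b\to\mathsf e,\quad \mathsf g(\mathsf d)\to\mathsf e\}.
$$

Here $W(\mathsf g(\mathsf a))=c(\mathsf g(\mathsf a))+W(\mathsf a)=1+2=3$. The first summand needs the choice $\mathsf a\to\mathsf d$, and the second needs $\mathsf a\to\mathsf b$. Both successors $\mathsf g(\mathsf b)$ and $\mathsf g(\mathsf d)$ have weight 1. Accordingly, $\mathrm{dh}(\mathsf h,\Rightarrow)=3$, while $\mathit{Cplx}(\mathsf h^\sharp)=4$.

Finally, we recover the form of the theorem that is used for complexity analysis. A term is *basic* if its root is defined and it contains no other defined symbol. The functions $\mathrm{pirc}_{\mathcal R}(n)$ and $\mathrm{irc}_{\langle\mathit{PDT}(\mathcal R),\mathit{PDT}(\mathcal R),\mathcal R\rangle}(n)$ are the suprema of $\mathrm{dh}(t,\Rightarrow)$ and of $\mathit{Cplx}(t^\sharp)$, respectively, over all basic terms $t$ of size at most $n$. The arguments of a basic term are normal forms, so taking suprema in Theorem 4.1 gives the following.

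**Corollary 4.8 (Parallel Runtime Complexity [3, 4]).** *For all $n$, we have $\mathrm{pirc}_{\mathcal R}(n)\le\mathrm{irc}_{\langle\mathit{PDT}(\mathcal R),\mathit{PDT}(\mathcal R),\mathcal R\rangle}(n)$, with equality if $\Rightarrow$ is confluent.*

## 5. Related work, conclusion, and future work

*Related work.* The only earlier proof of Theorem 4.1 that we know is that of Baudon, Fuhs and Gonnord [3, 4], which adapts the sequential argument of [5]. Their lemma on nested subterms already takes a maximum, over structural dependency chains, of a sum along the chain. Our weight is modelled on that expression. The difference is that their summands are derivation heights, whereas ours are sizes of chain trees. This turns the expression into a ranking function that can be checked one step at a time.

For sequential rewriting, Avanzini and Moser [7] reprove the soundness of Dependency Tuples by a direct simulation, and Avanzini, Sternagel and Thiemann [8] have formalised the technique. We share the step-by-step viewpoint of [7], but we track a number in place of a simulating term.

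Bounding derivation heights by a decreasing interpretation is classical [9]. Tuple interpretations for innermost rewriting [10] separate the cost of a call from information about its evaluated arguments, much as Definition 4.2 does. Adding the costs of dependent computations and taking the maximum over independent ones is the usual measure of depth [11].

Lemma 4.4 is a routine commutation argument, and we claim no novelty for it. As reported in [4], van Oostrom [12] proved that confluence of $\Rightarrow$ implies confluence of $\to$. That result could replace Lemma 4.4 in the confluent case. We included the lemma to keep the proof self-contained.

*Conclusion and future work.* Both the soundness and the exactness of Parallel Dependency Tuples follow from the inequality $(*)$. The proof needs only one unfolding of chain trees and no reasoning about infinite paths in them. It may therefore be a convenient starting point for the formal certification that [4] proposes.
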